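\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Closed one-forms and non-ample curves on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roulleau classified the surfaces of general type with globally generated
cotangent bundle that contain infinitely many non-ample curves. We give a short
proof by splitting the differential of the Albanese map into two closed forms of
rank one. The proof also identifies the surfaces: they are \'etale covers of a
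product of two curves or of the symmetric square of a curve. We reprove the
description of non-ample curves of non-positive self-intersection as well, and we
correct three points in the original statements.
\end{abstract}
\maketitle

\section*{Introduction.}

This article concerns the curves which prevent a globally generated cotangent
bundle from being ample. They were studied by Roulleau \cite{Ro} by means of the
cotangent map, a construction later extended to symmetric differentials by Polizzi
and Roulleau \cite{PR}. Our aim is to derive the two classification theorems of
\cite{Ro} from elementary properties of one-forms and vector fields.

\begin{hyp}\label{hyp}
Throughout, $S$ is a smooth complex projective surface of general type,
$\Omega_S$ is globally generated, and $q=h^0(\Omega_S)>3$.
\end{hyp}

Put $V=H^0(\Omega_S)^*$. Evaluating forms on tangent vectors gives a holomorphic
$V$-valued one-form
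\[
\theta:T_S\longrightarrow V,
\]
the differential of the Albanese map. It is closed, and it is injective on each
tangent plane. We write $\PP(\cdot)$ for the space of one-dimensional subspaces
and $\pi:\PP(T_S)\to S$ for the projection.

\begin{defn}[\cite{Ro}]
The \textbf{cotangent map} $\psi:\PP(T_S)\to\PP(V)$ is the projectivization of
$\theta$. It embeds $\pi^{-1}(s)$ as a line $L_s$, and $\G:s\mapsto L_s$ is the
\textbf{Gauss map}. The \textbf{exceptional locus} $\Delta$ consists of the points
over which $\psi$ has a fibre of positive dimension. A curve $C\subset S$, always
reduced and irreducible, is \textbf{non-ample} if $\OO_C$ is a quotient of
$\Omega_S|_C$.
\end{defn}

The first theorem deals with a single curve $C$ and its \emph{cotangent sequence}
$0\to\OO_C(-C)\to\Omega_S|_C\to\Omega_C\to0$.

\begin{thm}\label{curves}
a) A curve $C\subset S$ is non-ample with $C^2<0$ exactly when it is smooth of
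genus $1$. Its cotangent sequence then splits.

b) A curve with $C^2=0$ is non-ample exactly when it is smooth of genus $>1$ and
its cotangent sequence splits. Its normal bundle is then trivial.
\end{thm}

The proof in \cite{Ro} uses Lipman's smoothness criterion. We replace it by the
remark that a primitive of a suitable one-form is a local equation of the curve.
The main result is the following.

\begin{thm}\label{main}
Suppose that $S$ contains infinitely many non-ample curves, and that $\Delta$ is
not the union of a line and a finite, possibly empty, set. Then there is a finite
\'etale morphism $\rho:S\to X$, inducing a bijection on holomorphic one-forms, of
one of two kinds.

a) $X=C_1\times C_2$ with $g(C_i)\ge2$. The two maps $S\to C_i$ are smooth
isotrivial fibrations, and the non-ample curves are exactly their fibres. The
locus $\Delta$ is the disjoint union of two smooth curves $B_1,B_2$, the canonical
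images of $C_1,C_2$. The image of $\psi$ is the union of the lines joining $B_1$
to $B_2$, and the image of $\G$ is isomorphic to $B_1\times B_2$.

b) $X=B^{(2)}$, where $B\subset\PP(V)$ is a smooth canonical curve of genus $q$,
and $\Delta$ is the union of $B$ and a finite set. The image of $\psi$ is the
secant variety of $B$, and the image of $\G$ is birational to $B^{(2)}$. For every
$b\in B$, the divisor $C_b=\rho^*(b+B)$ is a smooth irreducible non-ample curve
with
\[
C_b^2=\deg\rho=\deg\G>0.
\]
There are only finitely many other non-ample curves.
\end{thm}

These are Th\'eor\`emes 0.8 and 0.10 of \cite{Ro}, together with the refinements
in Th\'eor\`emes 2.3 and 3.1 there, and with three corrections of wording. The
condition $C^2=0$ is assumed in both directions of Theorem \ref{curves} b).
Isolated points of $\Delta$ are disregarded when the case of a line is excluded.
Finitely many further curves are allowed in Theorem \ref{main} b). The examples of
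\S\ref{complements} show that each statement is false without its correction.

The original proof of case a) passes through the Kodaira--Spencer map and a
criterion of Martin-Deschamps. It then uses Serrano's presentation of an
isotrivial surface as a quotient $(C_1\times C_2)/G$ and his computation of the
one-forms of that quotient. We need none of these results. In both cases we write
$\theta$ as a sum of two closed forms of rank one, on $S$ or on a double cover of
$S$. Such forms come from curves, which gives $\rho$, and the injectivity of
$\theta$ makes $\rho$ \'etale. The other assertions are read off from $X$. In
case b) this also proves the finiteness of $S\to B^{(2)}$, which is stated in
\cite{Ro} without a separate argument. We do not know an earlier reference for the
facts that this morphism is \'etale and that $B$ is canonical.

The division into cases at the start of \S\ref{infinite} is Roulleau's, as are, in
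substance, Lemmas \ref{basic} and \ref{etale}. Lemma \ref{cdf} is the argument of
Castelnuovo and de Franchis \cite[IV.5]{BHPV}. Lemma \ref{local} is a computation
of the kind familiar from Lie's theory of translation surfaces (see \cite{Sch}).
Related results, which we do not use, are Beauville's theorem on surfaces with
split tangent bundle \cite{Be}, and the characterizations of symmetric squares by
curves of genus $q$ in \cite[Theorem 0.20]{CCM} and \cite{MPP}.

Only textbook facts are assumed. The main ones are Stein factorization,
adjunction, the Hodge index theorem and the closedness of holomorphic forms on a
projective manifold. We also use that a surface of general type has no non-zero
vector field, and has ample canonical class if it contains no rational curve.

\section{Study of the form $\theta$.}

\subsection{The fibres of the cotangent map.}

For $p\in\PP(V)$ let $D_p=\{s\in S: p\in L_s\}$. The projection $\pi$ maps
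$\psi^{-1}(p)$ bijectively onto $D_p$. The set $\Delta$ is closed because $\psi$
is proper. The lines $L_s$, for $s$ in any non-empty open set, span $\PP(V)$,
because a one-form vanishing on an open set is zero.

\begin{lem}\label{basic}
The class $K_S$ is ample, $\G$ is finite, and $D_p\ne S$ for all $p$. A curve is
non-ample if and only if it lies in some $D_p$.
\end{lem}

\begin{proof}
The form $\theta$ pulls back to zero on $\PP^1$, so $S$ contains no rational curve
and $K_S$ is ample. As $K_S$ is the pull-back by $\G$ of the Pl\"ucker class, $\G$
is finite. If $D_{[v]}=S$, then $\theta^{-1}(v)$ is a non-zero vector field on
$S$, which is impossible. Finally, $C$ is non-ample if and only if $T_S|_C$ has a
nowhere vanishing section $\xi$. For such a section $\theta(\xi)$ is a constant
$v\neq0$, so $C\subset D_{[v]}$. Conversely, if $C\subset D_{[v]}$, take
$\xi=\theta^{-1}(v)$.
\end{proof}

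\subsection{Closed forms of rank one, \'etale morphisms.}

\begin{lem}[Castelnuovo--de Franchis]\label{cdf}
Let $Y$ be a normal projective surface and $h:Y\to\PP(V)$ a non-constant morphism,
with Stein factorization $Y\xrightarrow{f}C\xrightarrow{\gamma}\PP(V)$. Let
$\tau\ne0$ be a closed rational $V$-valued one-form whose values at a general
point $y$ lie in $h(y)\subset V$. Then $C$ is a smooth curve, and $\tau=f^*\eta$
for a rational $V$-valued form $\eta$ on $C$ whose projectivization is $\gamma$.
If $\eta$ has a pole at $c$, then $\tau$ has a pole along every component of
$f^{-1}(c)$.
\end{lem}

\begin{proof}
Write $\tau=u\alpha$, where $\alpha$ is a scalar form and $u$ is a rational lift
of $h$ to $V$ with one coordinate equal to $1$. That coordinate of $d\tau=0$ gives
$d\alpha=0$, and then $du\wedge\alpha=0$. So $h$ has rank one, and the normal
variety $C$ is a curve. If $t$ is a non-constant coordinate of $u$, then
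$\alpha=k\,dt$ for a rational function $k$ with $dk\wedge dt=0$. Hence $k$ is
constant on the general fibre of $f$ and comes from $C$. Take $\eta=uk\,dt$. At a
general point of a component of a fibre, $f$ has the local form
$(z,z')\mapsto z^m$, and pull-back by such a map preserves the presence of a pole.
\end{proof}

\begin{lem}\label{etale}
Let $\rho:S\to X$ be a morphism to a smooth projective surface. Suppose that
$\theta=\rho^*\theta_X$ for a holomorphic $V$-valued form $\theta_X$. Then $\rho$
is finite \'etale and $\theta_X$ is injective on each tangent plane. Moreover
$\omega\mapsto\omega\circ\theta_X$ is an isomorphism $V^*\to H^0(\Omega_X)$,
inverse to $\rho^*$.
\end{lem}

\begin{proof}
Since $\theta$ is injective, so is $d\rho$. Thus $\rho$ is \'etale and proper,
hence finite and surjective, and $\theta_X$ is injective. The map $\rho^*$ is
injective on forms, and $\rho^*(\omega\circ\theta_X)=\omega\circ\theta=\omega$.
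\end{proof}

\section{Study of a single non-ample curve.}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $C$ be non-ample, with $\xi$ and $v=\theta(\xi)$ as in the proof of Lemma
\ref{basic}. As $e$ runs through the local equations of $C$, the functions
$de(\xi)$ define a section $\sigma$ of $\OO_C(C)$. It vanishes at every singular
point of $C$.

If $\sigma\ne0$, then $C^2\ge0$. If moreover $C^2=0$, then $\sigma$ has no zero.
So $C$ is smooth, its normal bundle is trivial, and $\xi$ is transverse to $C$ and
splits the cotangent sequence. Also $2g(C)-2=K_SC>0$.

If $\sigma=0$, then $\xi$ is tangent to $C$ at its smooth points. Given $s\in C$,
choose $\omega\in V^*$ with $\omega(v)=0$ and $\omega_s\ne0$. The local primitive
of $\omega$ vanishing at $s$ is a coordinate function which is zero on $C$. So $C$
is smooth, and $\xi$ trivializes $T_C$. Hence $g(C)=1$ and $C^2=-K_SC<0$. A form
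taking the value $1$ on $v$ gives a retraction $T_S|_C\to T_C$.

Conversely, on a smooth curve of genus $1$ the quotient $\Omega_C$ is trivial, and
$C^2=-K_SC<0$. If $C^2=0$ and the cotangent sequence splits, then $\OO_C(-C)$ is a
quotient of $\Omega_S|_C$. It is globally generated of degree $0$, hence trivial.
\end{proof}

\section{Surfaces with infinitely many non-ample curves.}\label{infinite}

\subsection{Identification of the surface.}

Let $B\subset\Delta$ be an irreducible curve. By Lemma \ref{basic}, all fibres of
$\psi$ over $B$ have dimension $1$. Hence $\psi^{-1}(B)$ has dimension $2$, and
each of its two-dimensional components maps onto $B$. Let $S'$ be such a
component, with its reduced structure, and let $\pi':S'\to S$ be the projection.

\begin{thm}\label{precise}
The morphism $\pi'$ is surjective of degree $d\in\{1,2\}$, and the general line
$L_s$ meets $B$ in exactly $d$ points.

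1) If $d=1$ and $B$ is none of the lines $L_s$ (for instance, if $B$ is not a
line), then $\pi'$ is an isomorphism and the conclusions of Theorem \ref{main} a)
hold with $B_1=B$.

2) If $d=2$, the conclusions of Theorem \ref{main} b) hold for the curve $B$.
\end{thm}

If $\pi'$ were not surjective, $S'$ would be the inverse image of a curve of $S$,
along which $L_s=B$. This contradicts the finiteness of $\G$. So every $L_s$ meets
$B$, and the general one does so in at least $d$ points. If $B$ is a line, the
general $L_s$ differs from it, so it meets $B$ exactly once and $d=1$. We may
therefore assume that $B$ is none of the $L_s$. Then $S'$ contains no fibre of
$\pi$, and $\pi'$ is finite.

\subsubsection*{Proof of part 1) of Theorem \ref{precise}.}

Let $d=1$. Being finite and birational onto a smooth surface, $\pi'$ is an
isomorphism. We obtain a line subbundle $M\subset T_S$ and a surjective morphism
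$h_1:S\to B$, $s\mapsto\theta(M_s)$. Let
$S\xrightarrow{f_1}C_1\xrightarrow{\gamma_1}B$ be its Stein factorization.

\begin{lem}\label{transverse}
The differential $df_1$ vanishes nowhere on $M$. Thus $T_S=M\oplus\ker df_1$.
\end{lem}

\begin{proof}
Over a coordinate disc $(U,t)$ of $C_1$, lift $\gamma_1$ to
$u:U\to V\setminus\{0\}$. The vector field $\xi=\theta^{-1}(u\circ f_1)$ generates
$M$ on $f_1^{-1}(U)$. The fibres are compact and connected, so
$df_1(\xi)=k(t)\partial_t$ for a holomorphic function $k$ on $U$. Suppose
$k(c)=0$. Then the flow of $\xi$ preserves the reduced fibre $E$ over $c$, and
fixes its finitely many singular points. As $\xi$ has no zero, $E$ is smooth and
$T_E$ is trivial. So $E$ is a smooth connected curve of genus $1$ with $E^2=0$,
contrary to Theorem \ref{curves} a).
\end{proof}

Write $\theta=\theta_1+\theta_2$ according to this splitting. Both summands are
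holomorphic, hence closed. The first takes its values in $h_1$. The second takes
its values in $h_2:s\mapsto\theta(\ker d_sf_1)$, which is non-constant because no
$D_p$ equals $S$. By Lemma \ref{cdf}, $h_i=\gamma_i\circ f_i$ and
$\theta_i=f_i^*\eta_i$, where $f_i:S\to C_i$ has connected fibres and $\eta_i$ is
holomorphic. Lemma \ref{etale} now shows that
\[
\rho=(f_1,f_2):S\longrightarrow C_1\times C_2
\]
is finite \'etale. It also identifies $V$ with $V_1\oplus V_2$, where
$V_i=H^0(\Omega_{C_i})^*$, and $\gamma_i$ with the canonical map
$C_i\to\PP(V_i)$.

It remains to read off the assertions of a). Since $\gamma_i$ is non-constant,
$g(C_i)\geq2$. The image $B_i$ is a canonical curve or a rational normal curve, so
it is smooth. Over a disc $U\subset C_1$, the surface $S$ is an unramified cover
of $U\times C_2$, hence the product of $U$ with a cover of $C_2$. So $f_1$ is
smooth and isotrivial, and likewise $f_2$.

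The line $L_s$ joins $h_1(s)\in B_1$ to $h_2(s)\in B_2$, and all pairs occur. This
gives the image of $\psi$, and shows that the image of $\G$ is $B_1\times B_2$ in
its Segre embedding. A point $p$ outside $\PP(V_1)\cup\PP(V_2)$ lies on only one
line meeting both subspaces, so $D_p$ is finite because $\G$ is. For
$p\in\PP(V_i)$ we have $D_p=h_i^{-1}(p)$. Hence $\Delta=B_1\sqcup B_2$, and the
non-ample curves are the fibres of $f_1$ and $f_2$. Finally $L_s\cap B$ is the
single point $h_1(s)$. \qed

\subsubsection*{Proof of part 2) of Theorem \ref{precise}.}

Let $d\ge2$. The general $L_s$ is a secant of $B$, so $B$ spans $\PP(V)$. As
$q>3$, the curve $B$ does not lie in a plane.

\begin{lem}\label{local}
Let $B'\subset\PP(V)$ be an irreducible curve, possibly equal to $B$. On a
connected analytic open set $U\subset S$, let $b:U\to B$ and $b':U\to B'$ be
holomorphic maps such that $b(s),b'(s)$ are distinct points of $L_s$. Write
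$\theta=\tau+\tau'$, where $\tau$ and $\tau'$ take their values in $b$ and $b'$.
Then $\tau$ is closed, and $b'(s)=\theta(\ker d_sb)$ for general $s\in U$.
\end{lem}

\begin{proof}
The pair $(b,b')$ determines $L_s$, and $\G$ is finite. So near a general point of
$U$, local parameters $x$ on $B$ and $y$ on $B'$ give coordinates on $S$. Choose
lifts $u(x),w(y)$ of the two curves to $V$, and write $\tau=u\alpha$,
$\tau'=w\beta$. Then
\[
0=d\theta=u\,d\alpha+\dot u\,dx\wedge\alpha+w\,d\beta+\dot w\,dy\wedge\beta .
\]
For fixed $y$, the vectors $u,\dot u,w,\dot w$ are independent for general $x$.
Otherwise the projection of $B$ from the line $\langle w,\dot w\rangle$ would have
zero derivative, and $B$ would lie in a plane. Hence $d\alpha=0$ and
$dx\wedge\alpha=0$. It follows that $d\tau=0$ and that $\ker db=\ker\alpha$, which
$\theta$ maps onto $\CC w$.
\end{proof}

\begin{cor}\label{two}
The general $L_s$ meets $B$ in exactly two points, so $d=2$. The set
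$\Delta\setminus B$ is finite.
\end{cor}

\begin{proof}
Let $B'$ be any irreducible curve in $\Delta$. Near a general point of $S$, the
points of $L_s\cap(B\cup B')$ depend holomorphically on $s$. Choose one of them,
$b(s)$, on $B$. By Lemma \ref{local}, each of the others equals
$\theta(\ker d_sb)$. So there are just two points, both on $B$. If $B'\ne B$, the
general $L_s$ would also meet $B'$ outside the finite set $B\cap B'$, since no
$D_p$ equals $S$. Thus $B$ is the only curve in the closed set $\Delta$.
\end{proof}

Let $Y$ be the normalization of $S'$. The map $\nu:Y\to S$ is a finite double
cover, so $S=Y/\iota$ for an involution $\iota$. Let $h:Y\to B$ be induced by
$\psi$. For general $y$, the points $h(y)$ and $h(\iota y)$ span $L_{\nu(y)}$.
Hence $\nu^*\theta=\tau+\iota^*\tau$ for a rational form $\tau$ with values in
$h$, and $\tau$ is closed by Lemma \ref{local}. Lemma \ref{cdf} gives
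$h=\gamma\circ f$, with $f:Y\to C$, and
\begin{equation}\label{split}
\nu^*\theta=f^*\eta+(f\circ\iota)^*\eta .
\end{equation}

The morphism $(f,f\circ\iota):Y\to C\times C$ generically determines
$L_{\nu(y)}$, so it is generically finite and surjective. Suppose that $\eta$ has
a pole at $c$, and choose a curve of $Y$ mapping onto $\{c\}\times C$. Along this
curve the first term on the right of \eqref{split} has a pole and the second has
none. This is impossible, so $\eta$ is holomorphic.

On passing to quotients, $(f,f\circ\iota)$ induces a morphism
\[
\rho:S\longrightarrow C^{(2)} .
\]
The symmetric form $\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$ descends to a
holomorphic form $\theta_X$ on $X=C^{(2)}$, as do its local primitives. Equation
\eqref{split} says that $\theta=\rho^*\theta_X$. By Lemma \ref{etale}, $\rho$ is
finite \'etale and $V^*=H^0(\Omega_X)=H^0(\Omega_C)$. So $C$ has genus $q$ and
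$\gamma$ is its canonical map. For $x\ne y$, the injectivity of $\theta_X$ at
$x+y$ means that $\gamma(x)\ne\gamma(y)$. Thus $C$ is not hyperelliptic, and
$\gamma$ identifies it with $B$.

It remains to read off the assertions of b). The line $L_s$ is spanned by the
divisor $\rho(s)$ for general $s$, hence for all $s$ by continuity. So the image
of $\psi$ is the secant variety of $B$. Also $\G$ is $\rho$ followed by the map
sending a divisor to the line it spans. That map is birational onto its image by
Corollary \ref{two}, whence $\deg\G=\deg\rho$.

The curve $b+B\subset B^{(2)}$ is smooth of self-intersection $1$. Since $\rho$ is
\'etale, $C_b$ is smooth, $C_b^2=\deg\rho$, and each component of $C_b$ has
positive self-intersection. By the Hodge index theorem two such curves cannot be
disjoint, so $C_b$ is irreducible. It is non-ample because it lies in $D_b$.
Finally, by Corollary \ref{two}, there is a proper closed subset $Z\subset S$
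outside which $L_s\cap B$ is the support of $\rho(s)$. Thus $D_b\subset C_b\cup Z$
for all $b\in B$. Any non-ample curve other than the $C_b$ therefore lies in $Z$
or in one of the finitely many $D_p$ with $p\in\Delta\setminus B$. There are
finitely many such curves. \qed

\subsubsection*{Proof of Theorem \ref{main}.}

Each $D_p$ contains finitely many curves, so the closed set $\Delta$ is infinite.
If it contains a curve which is not a line, apply Theorem \ref{precise} to that
curve. Otherwise, by hypothesis, it contains two lines $B\ne B'$, and every $L_s$
meets both. If they had a common point, the general $L_s$ would avoid it and would
lie in their plane, contrary to $q>3$. So $B$ does not meet $B'$, and is therefore
none of the $L_s$. Theorem \ref{precise} applies to $B$. \qed

\subsection{Complements on the statements.}\label{complements}

The following examples justify the three corrections made in the introduction.
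They play no part in the proofs.

\begin{example}
Let $S=C\times C$ with $g(C)\ge2$. The diagonal is smooth of genus $>1$, and
either projection splits its cotangent sequence. The restriction of $\Omega_S$ to
it is the ample bundle $\Omega_C^{\oplus2}$. So the converse implication in
Theorem \ref{curves} b) needs the assumption $C^2=0$. The proof in \cite{Ro} does
make this assumption.
\end{example}

\begin{example}
Let $A$ be an abelian surface, and let $\widetilde A\subset A\times\PP^1$ be the
total space of a Lefschetz pencil of very ample curves. Choose a finite map
$\lambda:C\to\PP^1$, with $g(C)\ge2$, which is unramified over the singular
members. Then $S=\widetilde A\times_{\PP^1}C$ is a smooth ample divisor in
$A\times C$. By adjunction and the Lefschetz theorem it satisfies Hypothesis
\ref{hyp}, with $V=T_0A\oplus H^0(\Omega_C)^*$.

Every $L_s$ meets the line $\ell=\PP(T_0A)$. Hence $\ell\subset\Delta$ and $S$ is
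covered by non-ample curves. The pencil has singular members, by an Euler number
count, and $L_s=\ell$ at a node of a fibre of $S\to C$. In neither case of Theorem
\ref{main} does $\Delta$ contain a line $L_s$, so $\Delta\setminus\ell$ is finite.
If $c$ is a ramification point of $\lambda$, the direction $T_cC$ is tangent to
$S$ along the whole fibre over $c$. This gives a point of $\Delta\setminus\ell$
and a non-ample curve of self-intersection $0$. Thus $\Delta$ is not a line, yet
neither alternative of \cite[Th\'eor\`eme 0.10]{Ro} holds. The hypothesis must
bear on the curves in $\Delta$, as it does in \cite[Th\'eor\`eme 3.1]{Ro}.
\end{example}

\begin{example}
Let $B$ be a non-hyperelliptic curve of genus at least $4$ with an involution $j$
such that $B/j$ has genus $1$. The surface $S=B^{(2)}$ satisfies Hypothesis
\ref{hyp} and falls under Theorem \ref{main} b). The points $x+j(x)$ form a smooth
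curve isomorphic to $B/j$ (compare \cite{HS}). By Theorem \ref{curves} a), it is
non-ample and has negative self-intersection. So the equality $C^2=\deg\G$ need
not hold for every non-ample curve.
\end{example}

\end{document}
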